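\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
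\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem*{theorem*}{\bf Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Functional model for complex symmetric matrices]{A functional model and an inverse spectral problem for complex symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We take as the spectral data of a complex symmetric $n\times n$ matrix $A$ its eigenvalues and the singular values of $A-x$, $x\in\bbR$. The latter sweep out an algebraic curve. We prove that a generic $A$ is unitarily equivalent to the compression of a multiplication operator to a space of meromorphic functions on this curve. Next, we describe all spectral data that occur, and show that generic data come from exactly $2^{(n-1)(n-2)/2}$ unitary equivalence classes. It follows that every square matrix has the same spectral data as some complex symmetric one, and we extend this statement to compact operators. In particular, Weyl's inequalities are the only relations between the eigenvalues and the singular values of a compact complex symmetric operator.
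\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

For a self-adjoint operator, the spectral theorem supplies three things:
\begin{enumerate}[(1)]
\item spectral data;
\item a description of the data that occur;
\item a model, built from the data, to which the operator is unitarily equivalent.
\end{enumerate}
Garcia \cite{Gar} asked whether there is a comparable model theory for \emph{complex symmetric} operators, i.e.\ for operators that have a symmetric matrix in some orthonormal basis. The usual candidates for the model are truncated Toeplitz operators. However, in dimension $n$ they depend on $O(n)$ parameters, while complex symmetric matrices modulo unitary equivalence depend on $n(n+3)/2$ real parameters; see O'Loughlin \cite{OL} for a recent study based on such a dimension count.

Pushnitski and \v{S}tampach \cite{PS} obtained (1)--(3) for the \emph{anti-linear} operator $B=AC$, where $A$ is complex symmetric and $C$ is the complex conjugation. In \cite[Sec.~2.5]{PS} they ask for a model of the \emph{linear} operator $A$, and they identify the obstacle: in their model space there is no explicit formula for $C$.

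The purpose of this paper is to remove this obstacle in finite dimension. The idea is to use all the anti-linear operators $(A-x)C$, $x\in\bbR$, at once. Their models fit together into one model on a Riemann surface, in which $C$ and $A$ are both explicit.

\subsection{The anti-linear case}

Inner products are linear in the first argument. An anti-linear operator $B$ on a Hilbert space $\calH$ is \emph{symmetric} if $\jap{Bf,h}=\jap{Bh,f}$ for all $f,h\in\calH$. Then $B^2\geq0$, and we write $\abs{B}=\sqrt{B^2}$. Following \cite{PS}, one associates with $B$ and a unit vector $\delta$ a measure $\nu$ and a function $\psi$ by
\begin{equation}
\jap{\chi(\abs{B})\delta,\delta}=\int_0^\infty\chi(s)\dd\nu(s),
\quad
\jap{\chi(\abs{B})B\delta,\delta}=\int_0^\infty s\chi(s)\psi(s)\dd\nu(s)
\label{a1}
\end{equation}
for all continuous $\chi$. The pair $(\nu,\psi)$ determines $B$ when $\delta$ is cyclic. If $\delta$ is cyclic for $\abs{B}$, the model of \cite{PS} is
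\begin{equation}
f(s)\mapsto s\psi(s)\overline{f(s)}\quad\text{ in }L^2(\nu).
\label{a2}
\end{equation}

\subsection{The linear set-up}

A \emph{conjugation} is a symmetric anti-linear operator $C$ with $C^2=I$. A linear operator $A$ is \emph{$C$-symmetric} if $CA=A^*C$, or equivalently, if $B=AC$ is symmetric. In this case $A=BC$ and $A^*=CB$. An operator is complex symmetric if and only if it is $C$-symmetric for some $C$; see \cite{GP}.

For $x\in\bbR$, we consider the symmetric anti-linear operator
\[
B_x=(A-x)C=B-xC.
\]
Its square is
\[
B_x^2=(A-x)(A-x)^*=x^2+W_A(x),
\]
where for any linear operator $T$ we denote
\[
W_T(x)=TT^*-x(T+T^*).
\]
Thus the eigenvalues of $\abs{B_x}$ are the singular values of $A-x$. The important point is that $W_A(x)$ has degree one in $x$.

\subsection{Informal description of main results}

In Section~\ref{sec.b} we define the spectral data, the spectral curve and the model operator $\calA$. Our first main result, \textbf{Theorem~\ref{thm1}}, says that $A$ is unitarily equivalent to $\calA$ whenever the curve is irreducible and non-singular, which is the generic case. Theorem~\ref{thm.u} adds that $A$ is then determined by its eigenvalues and the pairs $(\nu,\psi)$ of the operators $B_x$.

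Our second main result, \textbf{Theorem~\ref{thm2}}, solves the inverse problem. With no genericity assumption, the obvious necessary conditions on the spectral data are sufficient; in the generic case we also count the solutions. Since the necessary conditions hold for every matrix, complex symmetry puts no restriction on the data at all. In Theorem~\ref{thm3} we extend this conclusion to compact operators, and in Theorem~\ref{thm4} we deduce the complex symmetric version of the Weyl--Horn theorem. These results are stated in Section~\ref{sec.c} and proved in Section~\ref{sec.d}. Section~\ref{sec.e} contains two examples.

We stress that the model and the classification are established in finite dimension only. In infinite dimension we obtain existence theorems for compact operators. The question of \cite{PS} for general bounded operators, and in particular for semi-infinite Jacobi matrices, is not settled here.

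\section{The spectral data and a functional model}\label{sec.b}

\subsection{The spectral data}

Let $T$ be a linear operator on a Hilbert space of dimension $n<\infty$. We set
\[
F_T(x,w)=\det\bigl(w-W_T(x)\bigr),\qquad p_T(x)=\det(x-T),
\]
and call $(F_T,p_T)$ the \emph{spectral data} of $T$. For real $x$, the roots of $F_T(x,\cdot)$ are the numbers $s^2-x^2$, where $s$ runs over the singular values of $T-x$. For a polynomial $p$, we write $p^*(x)=\overline{p(\bar x)}$.

\begin{definition*}
A pair of polynomials $(F,p)$ is \emph{admissible} of degree $n$ if
\begin{enumerate}[(i)]
\item $F\in\bbR[x,w]$ has total degree $n$, and its coefficient of $w^n$ is $1$;
\item for every $x\in\bbR$, all roots of $F(x,\cdot)$ lie in $[-x^2,\infty)$;
\item $p\in\bbC[x]$ is monic of degree $n$, and $F(x,-x^2)=(-1)^np(x)p^*(x)$.
\end{enumerate}
We say that $F$ is \emph{regular} if it is irreducible over $\bbC$ and the curve $F=0$ in $\bbC^2$ has no singular points.
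\end{definition*}

The identity $x^2+W_T(x)=(T-x)(T^*-x)$ shows that the spectral data of any $T$ are admissible.

\subsection{The spectral curve}\label{sec.b2}

In this subsection and the next, $(F,p)$ is an admissible pair with $F$ irreducible over $\bbC$, but not necessarily regular. We use standard facts on compact Riemann surfaces (the Riemann--Roch, Riemann--Hurwitz and Abel--Jacobi theorems); see \cite{For}.

Let $X$ be the compact Riemann surface of the curve $F=0$, let $g$ be its genus, and let $\bbK=\bbC(x)[w]/(F)$ be its field of meromorphic functions. The function $x$ has degree $n$. We say that a point $P\in X$ lies \emph{over} $x(P)$, and denote by $X_0$ the set of points that do not lie over $\infty$. Since $F$ is real, $X$ has an anti-holomorphic involution $\tau$ with $x\circ\tau=\bar x$ and $w\circ\tau=\bar w$. Its fixed points are called \emph{real}. For $f\in\bbK$ we put
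\[
f^\tau(P)=\overline{f(\tau P)},
\]
so that $f^\tau=\bar f$ at the real points.

\begin{lemma}\label{lma.b1}
The real points are exactly the points over $\bbR\cup\{\infty\}$, and $x$ is unramified at all of them.
\end{lemma}
\begin{proof}
A real point clearly lies over $\bbR\cup\{\infty\}$. For all but finitely many real $x$, the points over $x$ are distinguished by the values of $w$. These values are real by (ii), so the points are fixed by $\tau$. Since $x$ is an open map, every point over $\bbR\cup\{\infty\}$ is a limit of such points, and is also fixed.

The fixed set of an anti-holomorphic involution is a smooth curve. Near a ramification point over $\bbR\cup\{\infty\}$, the preimage of $\bbR\cup\{\infty\}$ would consist of several crossing arcs. So there are no such points.
\end{proof}

Let $D_\infty$ be the sum of the $n$ points over $\infty$. Let $R=\sum_P(e_P-1)P$ be the ramification divisor of $x$, where $e_P$ is the ramification index. Then $\tau R=R$, the divisor $R$ contains no real points, and $\deg R=2g-2+2n$.

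By (i), the function $w$ is holomorphic on $X_0$ and $w=O(\abs{x})$ at infinity. Hence the function
\[
\sigma=w+x^2,
\]
which represents the squared singular value, has the divisor
\[
\dv\sigma=Z-2D_\infty,
\]
with $Z\geq0$ supported in $X_0$. We have $\sigma^\tau=\sigma$, and $\sigma\geq0$ at the real points.

\begin{lemma}\label{lma.b2}
There is a divisor $D\geq0$ such that
\begin{equation}
D+\tau D=Z
\quad\text{ and }\quad
\prod_P\bigl(z-x(P)\bigr)^{D(P)}=p(z).
\label{b1}
\end{equation}
If $F$ is regular, then $D$ is unique.
\end{lemma}
\begin{proof}
Let $m(\lambda)$ be the multiplicity of $\lambda$ as a root of $p$, and let $Z_\lambda$ be the part of $Z$ over $\lambda$. The product of the values of $\sigma$ over $z$ is $(-1)^nF(z,-z^2)=p(z)p^*(z)$. Therefore $\deg Z_\lambda=m(\lambda)+m(\bar\lambda)$.

If $\lambda$ is real, then $Z_\lambda$ has even coefficients because $\sigma\geq0$ at the real points, and we take $D=Z_\lambda/2$ over $\lambda$. If $\Im\lambda>0$, we split $Z_\lambda=Z'+Z''$ into non-negative divisors of degrees $m(\lambda)$ and $m(\bar\lambda)$, and take $D=Z'+\tau Z''$ over $\{\lambda,\bar\lambda\}$. This gives \eqref{b1}.

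If $F$ is regular, then $X_0$ is the curve $F=0$ itself. The only possible zero of $\sigma$ over $\lambda$ is then the point $(\lambda,-\lambda^2)$, so $p$ determines $D$.
\end{proof}

For $f\in\bbK$, the \emph{trace} $\Tr f\in\bbC(x)$ is the sum of the values of $f$ at the $n$ points over $x$. For a divisor $E$ supported in $X_0$, we denote
\[
\calN(E)=\{f\in\bbK:\ \ord_Pf\geq-E(P)\text{ for all }P\in X_0\}.
\]
Poles at infinity are not restricted here. By the Riemann--Roch theorem, one can therefore prescribe finitely many Laurent coefficients of $f\in\calN(E)$ at finitely many points of $X_0$, subject only to the bounds on the orders.

\begin{lemma}\label{lma.b3}
\begin{enumerate}[\rm (i)]
\item If $\dv f\geq-R-kD_\infty$ with $k\geq0$, then $\Tr f$ is a polynomial of degree at most $k$.
\item A function $h\in\bbK$ satisfies $\Tr(fh)\in\bbC[x]$ for all $f\in\calN(E)$ if and only if $h\in\calN(R-E)$.
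\end{enumerate}
\end{lemma}
\begin{proof}
Near $P\in X_0$, choose a local coordinate $t$ with $x-x(P)=t^{e_P}$. Summation over the branches removes all powers of $t$ whose exponent is not divisible by $e_P$. So a pole of order less than $e_P$ does not produce a pole of the trace. This gives (i) and the ``if'' part of (ii).

Suppose that $\ord_Ph\leq E(P)-e_P$ for some $P\in X_0$. Choose $f\in\calN(E)$ such that $fh$ has a pole of order exactly $e_P$ at $P$ and is holomorphic at the other points over $x(P)$. Then $\Tr(fh)$ has a pole at $x(P)$.
\end{proof}

We will also need the following classical theorem, usually stated as a representation by a sum of two squares.

\begin{theorem*}[Witt \cite{Witt}]
Let $X$ be a compact Riemann surface with an anti-holomorphic involution $\tau$ that has fixed points. If a meromorphic function $\rho=\rho^\tau$ is non-negative at all fixed points where it is finite, then $\rho=kk^\tau$ for some meromorphic function $k$.
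\end{theorem*}

\subsection{The functional model $\calA$}

Fix a divisor $D$ as in Lemma~\ref{lma.b2}.

\begin{definition*}
A function $\phi\in\bbK$ is a \emph{phase function} for $D$ if $\phi\phi^\tau=\sigma$ and
\begin{equation}
D+R-D_\infty-\dv\phi=2E
\label{b2}
\end{equation}
for some divisor $E$ with integer coefficients.
\end{definition*}

We prove in Lemma~\ref{lma.d1} that phase functions exist. Adding \eqref{b2} to its image under $\tau$, we find
\begin{equation}
E+\tau E=R,\qquad \dv\phi=D-D_\infty+\tau E-E.
\label{b3}
\end{equation}
In particular, $E$ contains no real points and $\deg E=g-1+n$. The \emph{model space} is
\[
\calM=\{f\in\bbK:\ \dv f\geq-E\}.
\]
For $f,h\in\calM$, \eqref{b3} gives
\[
\dv(fh^\tau)\geq-R,\qquad \dv(\phi f^\tau h^\tau)\geq-R-D_\infty.
\]
By Lemma~\ref{lma.b3}(i), the trace of the first function is constant and the trace of the second has degree at most one. We set
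\[
\jap{f,h}=\Tr(fh^\tau).
\]
By Lemma~\ref{lma.b1}, for every $z\in\bbR\cup\{\infty\}$ we have
\begin{equation}
\jap{f,h}=\sum_{x(P)=z}f(P)\overline{h(P)}.
\label{b4}
\end{equation}
If $\jap{f,f}=0$, then $f$ vanishes at all real points and so $f=0$. Thus $\calM$ is a Hilbert space. We define symmetric anti-linear operators $\calB$, $\calC$ and a linear operator $\calA$ on $\calM$ by
\begin{equation}
\boxed{
\jap{\calB f,h}-x\jap{\calC f,h}=\Tr(\phi f^\tau h^\tau),\qquad \calA=\calB\calC.}
\label{b5}
\end{equation}

\begin{proposition}\label{prp.b4}
The model has the following properties:
\begin{enumerate}[\rm (i)]
\item for every $z\in\bbR\cup\{\infty\}$, evaluation at the points over $z$ is a unitary map of $\calM$ onto $\bbC^n$;
\item $\calC$ is a conjugation and $\calA$ is $\calC$-symmetric;
\item for all $f\in\calM$, the following identities hold in $\bbK$:
\begin{align}
\calB f-x\calC f&=\phi f^\tau,
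\label{b6}
\\
\calA f&=xf+\phi(\calC f)^\tau,
\label{b7}
\\
W_\calA(x)f&=wf;
\label{b8}
\end{align}
\item the spectral data of $\calA$ are $(F,p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The evaluation map is an isometry by \eqref{b4}. By the Riemann--Roch theorem, $\dim\calM\geq\deg E-g+1=n$. This proves (i).

Comparing \eqref{b4} with \eqref{b5} and using (i), we obtain \eqref{b6} at all finite real points, and hence identically. So for real $z$, the operator $(\calB-z\calC)^2$ acts on the values at the points over $z$ as multiplication by $\abs{\phi}^2=z^2+w$. Since $w=O(\abs{z})$, we get
\[
\norm{(\calB-z\calC)^2-z^2}=O(\abs{z}),\quad z\to\infty.
\]
It follows that $\calC^2=I$, which proves (ii). Now $(\calB-z\calC)^2=z^2+W_\calA(z)$, and we obtain \eqref{b8} and $F_\calA=F$. Identity \eqref{b7} is \eqref{b6} applied to $\calC f$.

It remains to compute $p_\calA$. We claim that every $f\in\calN(E)$ has a unique representation
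\begin{equation}
f=f_0+xf_1+\dots+x^kf_k,\qquad f_j\in\calM,
\label{b9}
\end{equation}
up to zero terms. If $f$ has poles of order at most $k\geq1$ over $\infty$, then by (i) there is a unique $f_k\in\calM$ that agrees with $f/x^k$ at the points over $\infty$. The function $f-x^kf_k$ has poles of order at most $k-1$ there, and the claim follows by induction.

Consider the map of $\calN(E)$ onto $\calM$ which sends \eqref{b9} to $\sum_j\calA^jf_j$. It intertwines multiplication by $x$ with $\calA$. Its kernel is the $\bbC[x]$-module generated by the functions $xf-\calA f$, $f\in\calM$. By \eqref{b7}, \eqref{b9} and \eqref{b3}, this module is
\[
\phi\,\calN(\tau E)=\calN(E-D).
\]
Hence $\calA$ is similar to multiplication by $x$ in $\calN(E)/\calN(E-D)$. Taking Laurent coefficients, we identify this quotient with a direct sum, over the points $P$, of spaces of dimension $D(P)$. On each of them, multiplication by $x-x(P)$ is nilpotent. So $p_\calA=p$ by \eqref{b1}.
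\end{proof}

\begin{remark*}
The spaces $\calM$ and $\phi\calM^\tau$ intersect trivially. Indeed, if $\phi f^\tau\in\calM$ with $f\in\calM$, then \eqref{b6} and the uniqueness in \eqref{b9} give $\calC f=0$. So \eqref{b7} says that \emph{$\calA$ is multiplication by $x$, followed by the projection onto $\calM$ along $\phi\calM^\tau$}. In this sense $\calA$ is a compressed shift on the spectral curve.
\end{remark*}

\subsection{$A$ is unitarily equivalent to $\calA$}

\begin{theorem}\label{thm1}
Let $A$ be a $C$-symmetric operator on a finite-dimensional Hilbert space $\calH$, and suppose that $F_A$ is regular. Let $D$ be the divisor determined by the spectral data $(F_A,p_A)$. Then there exist a phase function $\phi$ for $D$ and a unitary map $U$ of $\calH$ onto the corresponding model space $\calM$ such that
\[
UA=\calA U\quad\text{ and }\quad UC=\calC U.
\]
\end{theorem}
\begin{proof}
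\emph{Step 1: embedding $\calH$ into $\bbK$.}
Let $V=\calH\otimes\bbC(x)$ be the space of $\calH$-valued rational functions, and let $w$ act on $V$ as $W_A(x)$. The characteristic polynomial $F_A$ of this action is irreducible, so $V$ is a one-dimensional vector space over $\bbK$. Fix an identification of $V$ with $\bbK$.

The pointwise inner product for real $x$ defines a form on $V$ with values in $\bbC(x)$, which we again denote by $\jap{\cdot,\cdot}$. Since $W_A(x)$ is self-adjoint for real $x$, we have $\jap{f,h}=\jap{fh^\tau,1}$. Every $\bbC(x)$-linear functional on $\bbK$ has the form $f\mapsto\Tr(\rho f)$ with a unique $\rho\in\bbK$. Therefore
\[
\jap{f,h}=\Tr(\rho fh^\tau),
\]
and $\rho^\tau=\rho$ by the Hermitian symmetry of the form. The function $\jap{f,f}$ is non-negative on $\bbR$, and the values of $f$ at the points over a given real $x$ can be chosen arbitrarily. Hence $\rho\geq0$ at the real points. By Witt's theorem, $\rho=kk^\tau$. After multiplying our identification by $k$, we may assume that $\rho=1$. From now on we regard $\calH$ as a subspace of $\bbK$; the map $U$ will be the inclusion.

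\emph{Step 2: the space $\calH$.}
The set $\calH[x]$ of $\calH$-valued polynomials is a finitely generated module over the ring $\bbC[x,w]/(F_A)$. As $F_A$ is regular, this ring is the Dedekind domain $\calN(0)$. Its fractional ideals correspond to divisors, so $\calH[x]=\calN(E)$ for some divisor $E$ supported in $X_0$.

Expanding in an orthonormal basis of $\calH$, we see that $\Tr(fh^\tau)$ is a polynomial for all $f\in\calH[x]$ if and only if $h\in\calH[x]$. By Lemma~\ref{lma.b3}(ii), this means that $\tau E=R-E$.

For $f\in\calH$, the sum of $\abs{f(P)}^2$ over the points over a real $x$ equals $\norm{f}^2$. So $f$ has no poles over $\infty$, and $\dv f\geq-E$. By \eqref{b4}, whose proof used only the relation $E+\tau E=R$, the functions with $\dv f\geq-E$ form a space of dimension at most $n$. Thus $\calH$ coincides with this space.

\emph{Step 3: the phase function.}
Let $B=AC$. Extend $B-xC$ to $V$ by the rule
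\[
r(x)f\mapsto r^\tau(x)(Bf-xCf),\qquad r\in\bbC(x),\quad f\in\calH.
\]
The square of this map is multiplication by $\sigma$, so the map commutes with $w$. It therefore has the form $f\mapsto\phi f^\tau$, with $\phi\in\bbK$ and $\phi\phi^\tau=\sigma$.

This map sends $\calN(E)$ into itself, and so $\dv\phi\geq\tau E-E$ on $X_0$. At the points over $\infty$, the function $\phi$ has simple poles because $\phi\phi^\tau=\sigma$. Hence the divisor
\[
D'=\dv\phi+D_\infty+E-\tau E
\]
is non-negative and satisfies $D'+\tau D'=Z$. Define a polynomial $p'$ by the product in \eqref{b1}, with $D'$ in place of $D$. Then $(F_A,p')$ is admissible, $\phi$ is a phase function for $D'$, and its model space is $\calH$. By construction,
\[
\jap{Bf,h}-x\jap{Cf,h}=\Tr(\phi f^\tau h^\tau),\qquad f,h\in\calH.
\]
Thus $B=\calB$, $C=\calC$ and $A=\calA$. Proposition~\ref{prp.b4}(iv) gives $p'=p_A$, and so $D'=D$ by Lemma~\ref{lma.b2}.
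\end{proof}

\subsection{Return to the anti-linear viewpoint}

Let $\delta\in\calM$ be a unit vector, and let $(\nu_x,\psi_x)$ be the pair \eqref{a1} associated with $\calB-x\calC$ and $\delta$. For all but finitely many real $x$, the function $\sigma$ takes distinct values at the points $P$ over $x$, and $\delta(P)\neq0$. For such $x$, \eqref{b4} and \eqref{b6} show that $\nu_x$ is supported at the points $s=\sqrt{\sigma(P)}$, with
\begin{equation}
\nu_x(\{s\})=\abs{\delta(P)}^2,\qquad
s\psi_x(s)\nu_x(\{s\})=\phi(P)\overline{\delta(P)}^{\,2}.
\label{b10}
\end{equation}
After division of all functions by $\delta$, \eqref{b6} becomes \eqref{a2}. So the model \eqref{a2} of each $B_x$ is the restriction of our model to the points over $x$.

\begin{theorem}\label{thm.u}
Let $A$ be $C$-symmetric and let $A'$ be $C'$-symmetric, both in finite dimension. Suppose that $F_A$ and $F_{A'}$ are regular and that $p_A=p_{A'}$. Let $\delta$, $\delta'$ be unit vectors such that the pairs $(\nu,\psi)$ of $((A-x)C,\delta)$ and of $((A'-x)C',\delta')$ coincide for infinitely many real $x$. Then there is a unitary map $U$ with $UA=A'U$, $UC=C'U$ and $U\delta=\delta'$.
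\end{theorem}
\begin{proof}
By Theorem~\ref{thm1}, we may assume that $A$ and $A'$ are model operators, with phase functions $\phi$, $\phi'$ and divisors $E$, $E'$. The supports of the measures show that $F_A(x,\cdot)=F_{A'}(x,\cdot)$ for infinitely many $x$. Hence $F_A=F_{A'}$, and the two models have the same curve and the same divisor $D$.

By \eqref{b10}, the identities $\delta\delta^\tau=\delta'\delta'^\tau$ and $\phi(\delta^\tau)^2=\phi'(\delta'^\tau)^2$ hold at infinitely many points, and hence everywhere. So $u=\delta'/\delta$ satisfies
\begin{equation}
uu^\tau=1,\qquad \phi'=u^2\phi.
\label{b11}
\end{equation}
By \eqref{b2}, $E'=E-\dv u$. Thus multiplication by $u$ is a unitary map between the model spaces, and by \eqref{b5} it intertwines the operators $\calB$, $\calC$ and $\calA$ of the two models.
\end{proof}

\subsection{Further literature on models}

\begin{itemize}
\item
Chevrot, Fricain and Timotin \cite{CFT} characterised complex symmetric contractions by the symmetry of the characteristic function. The resulting Sz.-Nagy--Foias model applies in any dimension. It is vector-valued, and its parameter is an operator-valued function.
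\item
Models for non-self-adjoint operators on real algebraic curves were developed by Liv\v{s}ic, Kravitsky, Markus and Vinnikov \cite{LKMV}.
\item
Vinnikov's classification of determinantal representations \cite{Vin}, applied to the real symmetric pair $(\Re A,\Im A)$, parametrises generic complex symmetric matrices by a different curve, namely $\det(w+x\Re A+\Im A)=0$. That curve describes the numerical range of $A$, whereas ours describes the anti-linear operators $B_x$.
\end{itemize}

\section{The inverse spectral problem}\label{sec.c}

\subsection{Description of the spectral data}

\begin{theorem}\label{thm2}
Let $(F,p)$ be an admissible pair of degree $n$.
\begin{enumerate}[\rm (i)]
\item There is a complex symmetric $n\times n$ matrix with the spectral data $(F,p)$.
\item If $F$ is regular and the curve $F=0$ has genus $g$, then up to unitary equivalence there are exactly $2^g$ such matrices.
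\end{enumerate}
Moreover, for all complex symmetric $n\times n$ matrices $A$ outside a proper real algebraic subset, $F_A$ is regular and $g=(n-1)(n-2)/2$.
\end{theorem}

\subsection{Compact operators and Weyl's inequalities}

In this subsection all eigenvalues are counted with their algebraic multiplicities.

\begin{theorem}\label{thm3}
\begin{enumerate}[\rm (i)]
\item For every $n\times n$ matrix $T$ there is a complex symmetric $n\times n$ matrix $A$ with the same eigenvalues, such that $A-x$ and $T-x$ have the same singular values for all $x\in\bbR$.
\item For every compact operator $T$ on $\ell^2$ there is a compact complex symmetric operator $A$ on $\ell^2$ with the same non-zero eigenvalues, such that for all $x\in\bbR$ the operators $(A-x)(A-x)^*$ and $(T-x)(T-x)^*$ have the same eigenvalues other than $x^2$.
\end{enumerate}
\end{theorem}

By a rotation and a translation, the real axis in (i) can be replaced by any straight line. The theorem does not follow from the familiar fact that $T\oplus T^T$ is complex symmetric, because this construction doubles all multiplicities.

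Let $s_1\geq s_2\geq\dots\geq0$, and let $\lambda_j$ be complex numbers with $\abs{\lambda_1}\geq\abs{\lambda_2}\geq\cdots$. By Weyl's theorem \cite{Weyl}, if these are the singular values and the eigenvalues of a matrix or of a compact operator, then
\begin{equation}
\abs{\lambda_1\cdots\lambda_k}\leq s_1\cdots s_k\quad\text{ for all }k,
\label{c1}
\end{equation}
with equality at $k=n$ for an $n\times n$ matrix. Horn \cite{Horn} proved that any $n$-tuples satisfying these conditions are the singular values and the eigenvalues of some $n\times n$ matrix. His construction is triangular and does not respect symmetry.

\begin{theorem}\label{thm4}
\begin{enumerate}[\rm (i)]
\item There is a complex symmetric $n\times n$ matrix with the singular values $s_1,\dots,s_n$ and the eigenvalues $\lambda_1,\dots,\lambda_n$ if and only if \eqref{c1} holds, with equality for $k=n$.
\item Suppose that the sequences are infinite and $s_j\to0$. There is a compact complex symmetric operator with the singular values $s_j$, whose non-zero eigenvalues are the non-zero $\lambda_j$, if and only if \eqref{c1} holds.
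\end{enumerate}
\end{theorem}

The analogous problem with diagonal entries in place of eigenvalues was solved by Thompson \cite{Tho}, to whom, as far as we know, the question about eigenvalues is also due. We are not aware of a published answer.

By the Autonne--Takagi factorisation, a symmetric anti-linear operator $B$ on $\bbC^n$ is determined up to unitary equivalence by its singular values. So Theorem~\ref{thm4}(i) lists all possible spectra of $BC$, as $C$ runs over the conjugations. It thus says exactly how much $B$ alone determines about the spectrum of the linear operator.

\begin{remark*}
In Theorem~\ref{thm4}(i) the matrix cannot always be chosen tridiagonal. Take $n\geq4$, $s=(1,\dots,1,0)$ and all $\lambda_j=0$. A tridiagonal symmetric solution $J$ would be nilpotent with a one-dimensional kernel, so it would not split into a direct sum, and its off-diagonal entries would be non-zero. Then $JJ^*$ would be five-diagonal with non-zero outer diagonals, and could not have an eigenvalue of multiplicity $n-1>2$.
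\end{remark*}

\subsection{Connection with the results of \cite{HV}, \cite{Han} and \cite{HS}}

The Helton--Vinnikov theorem \cite{HV} states that a polynomial satisfying (i) of the definition of admissibility, with real roots for real $x$, has the form $\det(w-M_0-xM_1)$ with real symmetric $M_0$, $M_1$. For a smooth projective curve there are $2^g$ such representations up to equivalence; see \cite{Vin,PSV}. Hanselka \cite{Han} gave an algebraic proof of the existence statement.

Our method is taken from these works. The use of a fractional ideal with the trace form, and the combination of Witt's theorem with the halving of a divisor class, follow \cite{Han}. The count by points of order two follows \cite{Vin}. The new ingredient is the phase function: it factorises $\sigma$, places the eigenvalues through the divisor $D$, and produces the anti-linear pencil \eqref{b5}.

Theorem~\ref{thm2} is not a special case of the Helton--Vinnikov theorem. That theorem, applied to $F$, gives a pencil with real coefficients, while the coefficient $AA^*$ of $W_A$ need not be real. Applied to $F(x,s^2-x^2)$, it gives a real pencil of size $2n$, but not a complex structure with respect to which this pencil is anti-linear.

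Helton and Spitkovsky \cite{HS} deduced from \cite{HV} that every matrix has the same numerical range as a complex symmetric matrix of the same size. This is the limiting case of Theorem~\ref{thm3}(i) in which the line goes to infinity. Indeed, let $A_c+\ii c$ be the matrix that the theorem associates with $T+\ii c$, $c>0$. Taking traces, we find $\tr A_cA_c^*=\tr TT^*$, so $A_c$ has a limit point $A$ as $c\to\infty$. Since
\[
\frac{W_{T+\ii c}(ct)-c^2}{2c}=\Im T-t\Re T+\frac{TT^*}{2c},
\]
the matrices $\Im A-t\Re A$ and $\Im T-t\Re T$ have the same eigenvalues for all real $t$.

\section{Proofs of Theorems~\ref{thm2}--\ref{thm4}}\label{sec.d}

\subsection{Existence of a phase function}

Recall that the group $\Jac X$ of divisor classes of degree zero is a complex torus of dimension $g$. In particular, each of its elements is divisible by two. We call a divisor \emph{even} if all its coefficients are even, and we fix a real point $P_0$.

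\begin{lemma}\label{lma.d1}
Let $(F,p)$ be admissible with $F$ irreducible, and let $D$ be as in Lemma~\ref{lma.b2}. Then there is a phase function for $D$.
\end{lemma}
\begin{proof}
By Witt's theorem, $\sigma=kk^\tau$ for some $k\in\bbK$. The divisor
\[
Y=D+R-D_\infty-\dv k
\]
satisfies $Y+\tau Y=2R$. Hence $Y$ contains no real points, and $Y(\tau P)\equiv Y(P)$ modulo $2$ for all $P$. If $Y_+$ is the part of $Y$ over the upper half-plane, it follows that $Y-Y_++\tau Y_+$ is even.

Dividing by two in $\Jac X$, we find a divisor $N$ and a function $v\in\bbK$ such that
\[
Y_+-(\deg Y_+)P_0=2N+\dv v.
\]
Put $\phi=kv/v^\tau$. Then $\phi\phi^\tau=\sigma$. Since $\tau P_0=P_0$, we have
\[
D+R-D_\infty-\dv\phi=(Y-Y_++\tau Y_+)+2(N-\tau N),
\]
which is an even divisor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}(i)}

If $F$ is irreducible, the statement follows from Lemma~\ref{lma.d1} and Proposition~\ref{prp.b4}: the matrix of $\calA$ in an orthonormal basis of vectors fixed by $\calC$ is symmetric.

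In general, write $F=F_1\cdots F_m$, where the $F_j$ are irreducible over $\bbC$ and not necessarily distinct. The total degree and the degree in $w$ are both additive, and they agree for $F$. So they agree for each $F_j$. Denote this degree by $n_j$, and normalise $F_j$ to be monic in $w$. For real $x$, the roots of $F_j(x,\cdot)$ lie in $[-x^2,\infty)$; in particular, $F_j$ has real coefficients.

The polynomials $q_j(x)=(-1)^{n_j}F_j(x,-x^2)$ are monic of degree $2n_j$ and non-negative on $\bbR$, and their product is $pp^*$. Each $q_j$ is a product of $n_j$ factors of the form $(x-\lambda)(x-\bar\lambda)$. Matching these factors with the roots of $p$, we obtain a factorisation $p=p_1\cdots p_m$ with $p_jp_j^*=q_j$. The pairs $(F_j,p_j)$ are admissible, and the direct sum of the corresponding matrices has the spectral data $(F,p)$. \qed

\subsection{Proof of Theorem~\ref{thm2}(ii)}

Let $F$ be regular, so that $D$ is unique. By Theorem~\ref{thm1}, we need to count the model operators up to unitary equivalence.

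\begin{lemma}\label{lma.d2}
The model operators $\calA$, $\calA'$ of two phase functions $\phi$, $\phi'$ for $D$ are unitarily equivalent if and only if \eqref{b11} holds for some $u\in\bbK$.
\end{lemma}
\begin{proof}
The ``if'' part was checked in the proof of Theorem~\ref{thm.u}. Conversely, let $U\calA=\calA'U$ with $U$ unitary. By \eqref{b9}, $U$ extends to a $\bbC(x)$-linear bijection of $\bbK$ that maps $\calN(E)$ onto $\calN(E')$. It intertwines $W_\calA(x)$ with $W_{\calA'}(x)$, so by \eqref{b8} it commutes with $w$. Hence it is multiplication by some $u\in\bbK$.

As $U$ is unitary, $\Tr(uu^\tau fh^\tau)=\Tr(fh^\tau)$ for all $f,h\in\bbK$, and so $uu^\tau=1$. In particular, $u$ has no zeros or poles over $\infty$, and $E'=E-\dv u$. By \eqref{b2}, the functions $\phi'$ and $u^2\phi$ have the same divisor. Their ratio is then a constant of modulus one, which can be absorbed into $u$.
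\end{proof}

Fix one phase function $\phi$. The others are the products $r\phi$, where $rr^\tau=1$ and $\dv r$ is even. By Lemma~\ref{lma.d2}, the number we seek is the order of the group
\[
\Gamma=\{r:\ rr^\tau=1,\ \dv r\text{ is even}\}\,/\,\{u^2:\ uu^\tau=1\}.
\]
Let $\calG\subset\Jac X$ be the group of classes of the divisors $Y$ with $Y+\tau Y=0$. We will use the following observation. If such a divisor is principal, $Y=\dv u$, then $uu^\tau$ is a constant, which is positive as there are real points. So $u$ can be normalised by $uu^\tau=1$.

We claim that $r\mapsto[\frac12\dv r]$ is an isomorphism of $\Gamma$ onto $\{y\in\calG:2y=0\}$. If $Y+\tau Y=0$ and $2Y$ is principal, then $2Y=\dv r$ with $rr^\tau=1$, so the map is onto. If $\frac12\dv r$ is principal, then $r=cu^2$ with $uu^\tau=1$ and $\abs{c}=1$, so the map is injective.

Finally, the divisors with $Y+\tau Y=0$ are exactly those of the form $N-\tau N$. Here we may assume that $\deg N=0$, by adding a multiple of $P_0$. Thus $\calG$ is the image of the endomorphism $1-\tau$ of $\Jac X$. On the universal cover $\bbC^g$, the map $\tau$ is an anti-linear involution, and so the image of $1-\tau$ has real dimension $g$. Therefore $\calG$ is a real torus of dimension $g$, and it has $2^g$ elements with $2y=0$. \qed

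\subsection{Regularity is generic}

Let us prove the last statement of Theorem~\ref{thm2}. Consider
\[
F_0(x,w)=w^{n-2m}\prod_{j=1}^m\bigl(w^2-j(x^2+1)\bigr),\qquad m=\lfloor n/2\rfloor.
\]
Its roots in $w$ are real and simple for all real $x$, and the same is true at infinity, i.e.\ for its homogeneous part of degree $n$. This property is stable under small real perturbations of total degree at most $n$. Polynomials defining a singular projective curve form a proper algebraic subset. So we can find a real $F$, monic in $w$ and of total degree $n$, which has real roots for real $x$ and defines a smooth projective curve.

The roots are $O(1+\abs{x})$. After replacing $w$ by $w-c$ with a large $c$, they lie in $[-x^2,\infty)$. Then $(-1)^nF(x,-x^2)$ is non-negative on $\bbR$, and so it equals $pp^*$ for some monic $p$. By Theorem~\ref{thm2}(i), $F=F_A$ for some complex symmetric $A$.

The coefficients of $F_A$ are polynomials in the real and imaginary parts of the entries of $A$. Hence the projective curve is smooth for all $A$ outside a proper real algebraic subset. A smooth projective plane curve of degree $n$ is irreducible and has genus $(n-1)(n-2)/2$. \qed

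\subsection{Passage to compact operators}

Theorem~\ref{thm3}(i) is Theorem~\ref{thm2}(i) applied to $(F_T,p_T)$. Combining it with the theorems of Weyl and Horn, we obtain Theorem~\ref{thm4}(i). For the remaining statements we regard finite matrices as operators on $\ell^2$, extending them by zero. We denote the singular values of an operator $T$ by $s_j(T)$.

\begin{lemma}\label{lma.d3}
Let $A_k$ be complex symmetric matrices with $s_j(A_k)\leq t_j$ for all $j,k$, where $t_j\to0$. Then there are real orthogonal matrices $O_k$ such that a subsequence of $O_kA_kO_k^T$ converges in norm. The limit is compact and complex symmetric.
\end{lemma}
\begin{proof}
By the Autonne--Takagi factorisation, $A_k=\sum_js_j(A_k)v_jv_j^T$ with orthonormal vectors $v_j$. Apply the Gram--Schmidt process to $\Re v_1,\Im v_1,\Re v_2,\Im v_2,\dots$, skipping dependent vectors. This gives a real orthogonal $O_k$ such that each $O_kv_j$ is supported on the first $2j$ coordinates. Then for every $m$, the operator $O_kA_kO_k^T$ lies within distance $t_{m+1}$ of a $2m\times2m$ matrix of norm at most $t_1$. So the sequence is totally bounded in the operator norm.
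\end{proof}

We use the standard fact that the non-zero eigenvalues of a compact operator, with their algebraic multiplicities, are continuous under norm convergence.

\begin{proof}[Proof of Theorem~\ref{thm3}(ii)]
Let $T_k$ be the top left $k\times k$ corner of $T$. Then $T_k\to T$ in norm and $s_j(T_k)\leq s_j(T)$. Let $A_k$ be a complex symmetric matrix with the spectral data of $T_k$; in particular, $s_j(A_k)=s_j(T_k)$. By Lemma~\ref{lma.d3}, we may assume that $A_k\to A$ in norm along a subsequence. For each real $x$, we also have $W_{A_k}(x)\to W_A(x)$ and $W_{T_k}(x)\to W_T(x)$ in norm. Passing to the limit, we find that $A$ and $T$ have the same non-zero eigenvalues, and so do $W_A(x)$ and $W_T(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(ii)]
Necessity is Weyl's theorem. Suppose that \eqref{c1} holds; then $\abs{\lambda_k}\leq(s_1\cdots s_k)^{1/k}\to0$. By part (i), there is a complex symmetric matrix $A_k$ of size $k+1$ with the singular values $s_1,\dots,s_k,0$ and the eigenvalues $\lambda_1,\dots,\lambda_k,0$. The limit operator given by Lemma~\ref{lma.d3} has the required singular values and non-zero eigenvalues.
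\end{proof}

\section{Examples}\label{sec.e}

\subsection{The model for a conic}

Let $F=(w-2)^2-4x^2-4$ and $p=x^2$. The curve is the Riemann sphere with the coordinate $t$ and the involution $\tau t=\bar t$, where
\[
x=\frac{t-t^{-1}}{2},\qquad w=2+t+t^{-1},\qquad \sigma=\frac{(t+1)^4}{4t^2}.
\]
The two points over $x$ are $t$ and $-1/t$. We have $D=2[-1]$, $R=[\ii]+[-\ii]$ and $D_\infty=[0]+[\infty]$. A phase function is
\[
\phi=-\frac{(t+1)^2}{2t}\cdot\frac{t+\ii}{t-\ii},\qquad\text{ with }E=[\ii].
\]
The functions $f_1=\frac1{\sqrt2}$ and $f_2=\frac1{\sqrt2}\frac{t+\ii}{t-\ii}$ form an orthonormal basis of $\calM$, and
\[
\bigl(\Tr(\phi f_j^\tau f_k^\tau)\bigr)_{j,k=1}^2=-\begin{pmatrix}\ii&1\\1&-\ii\end{pmatrix}-x\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
By \eqref{b5}, $\calC$ is the complex conjugation in this basis, and the matrix of $\calA$ is the constant term above. It is nilpotent, with singular values $2$ and $0$.

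\subsection{Nilpotent matrices of size three}

Let
\[
T(a,b,c)=\begin{pmatrix}0&a&b\\0&0&c\\0&0&0\end{pmatrix},\qquad a,c>0,\quad b\in\bbC.
\]
Computing the Hilbert--Schmidt norms of $T-x$ and of its adjugate, we find
\[
F_T(x,w)=w^3+(w+x^2)\bigl(a^2c^2+2ac\,x\Re b-(a^2+\abs{b}^2+c^2)w\bigr).
\]
If $a=c$, then $T$ is $C$-symmetric for $C(z_1,z_2,z_3)=(\bar z_3,\bar z_2,\bar z_1)$. For general $a$ and $c$, the complex symmetric operators
\[
A_\pm=T(\sqrt{ac},b_\pm,\sqrt{ac}),\qquad b_\pm=\Re b\pm\ii\sqrt{(\Im b)^2+(a-c)^2},
\]
have the same spectral data as $T$. If $b_+\neq b_-$, they are not unitarily equivalent, because $\tr(A_\pm^2A_\pm^*)=ac\,\overline{b_\pm}$. When the cubic $F_T=0$ is smooth, its genus is one, and Theorem~\ref{thm2}(ii) shows that these are the only two solutions.

\end{document}
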